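\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\aff}{Aff}
\DeclareMathOperator{\prob}{Prob}
\DeclareMathOperator{\her}{her}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\js}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
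\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Crossed products by prescribed groups]{Classifiable $\cs$-algebras as crossed products by prescribed groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a nonunital classifiable $\cs$-algebra $B$ is the crossed product of a classifiable $\cs$-algebra by an outer action of a given countable group $G$. This happens exactly when $G$ is amenable or $B$ is stable. In the stable case, $G$ can be any second countable locally compact group. For unital $B$ and $G=\zz$, we show that there is a single $K$-theoretic obstruction. These results settle, for every group, the nonunital case of a problem of Schafhauser, Tikuisis and White, and they include a positive answer to a question of Jacelon. The main tool is a presentation of the Jiang--Su algebra as the Toeplitz algebra of a correspondence of tracial dimension less than one.
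\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

This article is about the range of the crossed product construction within the class of classifiable $\cs$-algebras, that is, the simple, separable, nuclear ones that absorb the Jiang--Su algebra $\js$ and satisfy the universal coefficient theorem (UCT). A great deal of work has gone into showing that crossed products are classifiable. We go in the other direction. Given a classifiable $B$ and a group $G$, we look for an action of $G$ on a classifiable $A$ with $A\rtimes G\cong B$.

Stable UCT Kirchberg algebras are known to arise in this way for $G=\zz$ (see \cite[Proposition 4.3.3]{RordamBook}). On the stably finite side, Jacelon obtained such decompositions up to stable isomorphism, first for $KK$-contractible algebras \cite[Theorem B]{JacelonChaos} and then for $\js_0$-stable ones \cite[Theorem 4.3]{JacelonQMCS}. In both classes, traces vanish on $K_0$. He asked whether every stably finite classifiable $\cs$-algebra can be decomposed in this manner \cite[Question 4.4]{JacelonQMCS}. Schafhauser, Tikuisis and White pose the problem for outer amenable actions of general countable groups, and up to isomorphism rather than stable isomorphism \cite[Problem XLVI]{STW}. Our main result solves their problem for every nonunital algebra and every group (see Section~\ref{subsection:dichotomy}).

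\begin{thm} \label{thm1}
Let $B$ be a nonunital classifiable $\cs$-algebra and $G$ a countable discrete group. The following are equivalent:
\begin{enumerate}[(i)]
\item $B\cong A\rtimes G$ for some outer amenable action of $G$ on a classifiable $\cs$-algebra $A$;
\item $B\cong A\rtimes G$ for some action of $G$ on some $\cs$-algebra $A$;
\item $G$ is amenable or $B$ is stable.
\end{enumerate}
\end{thm}

For stable algebras, the group does not even have to be discrete (see Section~\ref{subsection:svn}).

\begin{thm} \label{thm2}
Let $B$ be a stable classifiable $\cs$-algebra and $G$ a second countable locally compact group. Then, there is an outer amenable action of $G$ on a classifiable $\cs$-algebra $A$ such that $A\rtimes G\cong B$. Moreover, $A\rtimes L$ is classifiable for every closed subgroup $L$ of $G$, and $A$ is stably finite if $B$ is.
\end{thm}

Behind Theorem~\ref{thm2} is a version of the Stone--von Neumann isomorphism $C_0(G)\rtimes G\cong\K(L^2(G))$ in which the coefficient algebra is simple. We build a classifiable $G$-algebra $\sS_G$ that has the $K$-theory, the tracial states and the tracial dynamics of $C_0(G)$, and that satisfies
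\[
\sS_G\rtimes G\cong\js\otimes\K(L^2(G))
\]
(see Theorem~\ref{thm:svn}). In the spirit of \cite{JacelonQMCS}, it is a tracial quantum system associated with the translation action of $G$ on itself.

Unital algebras behave differently, because $K$-theory now imposes restrictions. For the integers, we identify them completely (see Section~\ref{section:unital}).

\begin{thm} \label{thm3}
A unital classifiable $\cs$-algebra $B$ is the crossed product of a classifiable $\cs$-algebra by an outer action of $\zz$ if and only if $[1_B]$ lies in the range of a homomorphism $K_1(B)\to K_0(B)$.
\end{thm}

Let us place these results among the closest earlier ones. In their work on KMS bundles, Elliott, Sato and Thomsen \cite[Section 3]{EST} exhibit $\js$ as a corner of the crossed product of a classifiable algebra by $\zz$. Although it is not stated there, the decomposition in Theorem~\ref{thm2} for $G=\zz$, and with it an answer to Jacelon's question, follows by taking tensor products. Their method, which we also use for Theorem~\ref{thm3}, is to lift an automorphism from the Elliott invariant. It gives no control over relations between automorphisms, so it does not reach general groups. For stable Kirchberg algebras and countable groups, decompositions can be extracted from the work of Meyer \cite{Meyer} and Ozawa--Suzuki \cite{OS}, whose models are purely infinite. Curda, Hua and Slutsky \cite{CHS} have recently presented $\js$ as a crossed product by a specially constructed acyclic group. In our results, the group is given in advance.

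Our models are Toeplitz algebras of correspondences with infinitely many summands. This way of producing simple algebras goes back to Kishimoto's study of crossed products of $\mathcal O_\infty$ \cite{Kishimoto80} and to Kumjian \cite{Kumjian}. Our nearest precursor is Suzuki's paper \cite{Suzuki}. There, the summands come from a minimal family of equivariant endomorphisms, and stable finiteness is obtained from an analysis of KMS weights of the kind carried out by Laca and Neshveyev \cite{LN}. For such a Toeplitz algebra to be finite, the correspondence has to shrink traces. We need to arrange this while keeping a projection that generates $K_0$, and we do so by passing to small Hilbert $\js$-modules that are not finitely generated. This is enough for Theorem~\ref{thm2}. Theorem~\ref{thm1} needs a second ingredient (Lemma~\ref{lemma:dixmier}). It is a correspondence, built by Dixmier averaging, that has finite tracial dimension but contains the regular representation of $G$ in a fibre to which the trace gives no mass.

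\subsection*{Organisation}
Section~\ref{section:tools} collects the facts that we need about classification, Toeplitz algebras and traces. In Section~\ref{section:stable}, we construct $\sS_G$ and prove Theorem~\ref{thm2}. In Section~\ref{section:nonunital}, we construct models with bounded trace for amenable groups and prove Theorem~\ref{thm1}. Section~\ref{section:unital} contains the proof of Theorem~\ref{thm3}.

\begin{notation}
The following conventions are in force throughout.
\begin{itemize}
\item A \emph{trace} is a lower semicontinuous tracial weight, and $T(A)$ is the space of tracial states of $A$. If an algebra has a unique tracial state, we call it $\tau$. We write $d_\tau(a)=\lim_n\tau(a^{1/n})$ and $\her(a)=\overline{aAa}$ for $a\in A_+$.
\item $\K$ is the algebra of compact operators on $\ell^2$, and $\W$ is the Razak--Jacelon algebra \cite{JacelonW}. The latter is classifiable, nonunital and $KK$-contractible, and it has a unique tracial state.
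\item Tensor products are minimal and crossed products are full. A simple full crossed product coincides with the reduced one.
\item An action $\alpha$ is \emph{outer} if no $\alpha_g$ with $g\ne e$ is implemented by a unitary multiplier. Amenability of actions is meant in the sense of \cite{OS}; it is automatic for amenable groups.
\item $\lambda$ is the left regular representation, and $\prob(G)$ is the space of Borel probability measures on $G$ with the $w^*$-topology.
\end{itemize}
\end{notation}

\section{Correspondences and traces} \label{section:tools}

\subsection{Classification}

For unital $A$, write $KT_u(A)=(K_0(A),[1_A],K_1(A),T(A),\rho_A)$, where $\rho_A\colon K_0(A)\to\aff(T(A))$ is the pairing.

\begin{theorem} \label{thm:class}~
\begin{enumerate}[(i)]
\item \label{it:class1} If $A$ and $B$ are unital and classifiable, then every isomorphism $KT_u(A)\cong KT_u(B)$ is induced by an isomorphism $A\cong B$.
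\item \label{it:class2} Let $G_0,G_1$ be countable abelian groups, $g_0\in G_0$, $\Delta$ a (possibly empty) metrisable Choquet simplex, and $\rho\colon G_0\to\aff(\Delta)$ a homomorphism with $\rho(g_0)=1$. Then, $(G_0,g_0,G_1,\Delta,\rho)\cong KT_u(A)$ for some unital classifiable $A$.
\item \label{it:class3} Nonunital, stably finite, classifiable $\cs$-algebras are determined up to isomorphism by $K$-theory, the cone of densely defined traces, the pairing, and the norm function $\sigma\mapsto\|\sigma\|\in[0,\infty]$ on this cone.
\end{enumerate}
\end{theorem}

\begin{proof}
For \eqref{it:class1}, see \cite{Phillips,GLN,EGLN,TWW,CETWW} and the account in \cite{CGSTW}. For \eqref{it:class2}, see \cite[Section 13 of Part I]{GLN} and \cite[Section 4.3]{RordamBook}. For \eqref{it:class3}, see \cite{GL}.
\end{proof}

In particular, a unital, monotracial, classifiable algebra with $K_0=\zz[1]$ and $K_1=0$ is isomorphic to $\js$. We use freely that classifiability passes to tensor products and nonzero hereditary subalgebras, and that $\js\cong\js\otimes\js\cong\js^{\otimes\infty}$ \cite{JS}. We also need that $C([0,1])$ embeds unitally into $\js$ in such a way that $\tau$ restricts to Lebesgue measure \cite[Theorem 2.1]{RordamZ}. It follows that $\js$ contains a unitary of trace zero, and that $d_\tau$ takes every value in $(0,1)$ on $\js_+$ and every value in $(0,\infty)$ on $(\js\otimes\K)_+$.

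\subsection{Toeplitz algebras}

By a \emph{correspondence} over a separable $\cs$-algebra $D$ we mean a countably generated right Hilbert $D$-module $X$ with a nondegenerate left action of $D$ by adjointable operators. Its \emph{Toeplitz algebra} $\T_X$ is the universal $\cs$-algebra generated by $D$ and elements $T_\xi$, depending linearly on $\xi\in X$, subject to
\[
T_\xi^*T_\eta=\ip{\xi}{\eta},\qquad aT_\xi b=T_{a\xi b}\qquad(a,b\in D).
\]
It acts faithfully on the Fock module $\bigoplus_{k\ge0}X^{\otimes k}$, and it is densely spanned by the elements $T_\xi T_\eta^*$ with $\xi\in X^{\otimes k}$, $\eta\in X^{\otimes l}$ and $k,l\ge0$ (see \cite{Pimsner,FR}). An approximate unit for $D$ is one for $\T_X$. The Fock representation shows that $\T_X\otimes B=\T_{X\otimes B}$ for separable $B$.

\begin{theorem} \label{thm:toeplitz}
Let $X$ be a correspondence over $D$.
\begin{enumerate}[(i)]
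\item \label{it:kk} The inclusion $D\subseteq\T_X$ is a $KK$-equivalence, and $\T_X$ is nuclear if $D$ is.
\item \label{it:cross} Compatible actions of a second countable locally compact group $G$ on $X$ and $D$ induce an action on $\T_X$. There is a canonical isomorphism $\T_X\rtimes G\cong\T_{X\rtimes G}$, where $X\rtimes G$ is the crossed product correspondence over $D\rtimes G$. The action on $\T_X$ is amenable if the one on $D$ is.
\item \label{it:fr} Suppose that $X=\bigoplus_{n\ge1}X_n$ as a correspondence, and let $\T_X$ be represented on a Hilbert space $\mathcal H$. If, for every $N$, the algebra $D$ acts faithfully on the orthogonal complement of $\{T_\xi v\mid\xi\in\bigoplus_{n\le N}X_n,\ v\in\mathcal H\}$, then the representation is faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
For \eqref{it:kk}, see \cite[Theorem 4.4]{Pimsner} and \cite[Theorem 7.2]{Katsura}. For \eqref{it:cross}, see \cite[Section 3]{BKQR} and \cite[Section 6]{OS}. Part \eqref{it:fr} is \cite[Theorem 3.1]{FR}.
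\end{proof}

\begin{lemma} \label{lemma:simple}
Let $X=\bigoplus_{n\ge1}X_n$ be a correspondence over $D$. Suppose that, for every ideal $I\ne D$ and every $N$, the ideal
\[
I_N=\{a\in D\mid\ip{X_n}{aX_n}\subseteq I\text{ for every }n>N\}
\]
is zero. Then, $\T_X$ is simple.
\end{lemma}

\begin{proof}
Let $\pi$ be a nonzero representation of $\T_X$ and set $I=D\cap\ker\pi$, which is a proper ideal. The orthogonal complement in Theorem~\ref{thm:toeplitz}\eqref{it:fr} contains the range of $\pi(T_\eta)$ for every $\eta\in X_n$ with $n>N$. An element of $D$ that annihilates this complement therefore lies in $I_N=0$. So $\pi$ is faithful.
\end{proof}

\subsection{Induced traces}

The material of this subsection is essentially contained in \cite{LN}. We include proofs for the form that we need.

A \emph{frame} for a Hilbert $D$-module $X$ is a countable family $(\xi_i)$ in $X$ with $\xi=\sum_i\xi_i\ip{\xi_i}{\xi}$ for every $\xi\in X$. Countably generated modules have frames, by Kasparov's stabilisation theorem. The finite Gram matrices $(\ip{\xi_i}{\xi_j})_{i,j}$ of a frame are contractions. For a trace $\omega$ on $D$, set
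\[
\Tr^\omega_X(S)=\sum_i\omega(\ip{\xi_i}{S\xi_i}),\qquad S\in\mathcal L(X)_+.
\]
If $(\eta_j)$ is another frame and $S\in\mathcal L(X)$, then
\[
\sum_i\omega(\ip{S\xi_i}{S\xi_i})=\sum_{i,j}\omega(\ip{S\xi_i}{\eta_j}\ip{\eta_j}{S\xi_i})=\sum_j\omega(\ip{S^*\eta_j}{S^*\eta_j}).
\]
So $\Tr_X^\omega$ is a trace and does not depend on the frame. If $X$ is a correspondence, we write $\Ind_X\omega$ for the composition of $\Tr^\omega_X$ with the left action. Unions and tensor products of frames are frames. Hence, induction is additive over direct sums, multiplicative over exterior tensor products, and satisfies $\Ind_{X^{\otimes k}}=\Ind_X^k$.

\begin{proposition} \label{prop:traces}
Let $X$ be a correspondence over $D$ and $\omega$ a trace on $D$.
\begin{enumerate}[(i)]
\item \label{it:tr1} If $\omega$ extends to a trace on $\T_X$, then $\Ind_X\omega\le\omega$.
\item \label{it:tr2} If $\omega=\sum_{k\ge0}\Ind_X^k\omega_0$ for some trace $\omega_0$ on $D$, then $\omega$ extends to a trace on $\T_X$.
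\item \label{it:tr3} Suppose that $D$ has an approximate unit of positive contractions $b$, each satisfying $\omega(b^2)<\infty$ and $\lim_k\Ind_X^k\omega(b^2)=0$. Then, $\omega$ has at most one extension to a trace $\sigma$ on $\T_X$, and for these $b$ we have
\begin{equation} \label{eqn:formula}
\sigma(bT_\xi T_\eta^*b)=\delta_{k,l}\,\omega(\ip{b\eta}{b\xi}),\qquad\xi\in X^{\otimes k},\ \eta\in X^{\otimes l}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
If $\sigma$ is a trace extending $\omega$ and $a\in D_+$, then
\[
\sum_{i\le m}\omega(\ip{\xi_i}{a\xi_i})=\sigma\Big(a^{1/2}\Big(\sum_{i\le m}T_{\xi_i}T_{\xi_i}^*\Big)a^{1/2}\Big)\le\omega(a),
\]
which gives \eqref{it:tr1}. For \eqref{it:tr2}, restrict to $\T_X$ the trace $\Tr^{\omega_0}$ of the Fock module.

For \eqref{it:tr3}, note that an extension $\sigma$ is densely defined. It therefore comes from a normal semifinite trace, also denoted by $\sigma$, on $N=\pi_\sigma(\T_X)''$. Let $P_0=1$. For $k\ge1$, let $P_k$ be the projection onto the closed span of the ranges of the operators $T_\xi$, $\xi\in X^{\otimes k}$. These projections decrease and commute with $D$. If $(\zeta_i)$ is a frame for $X^{\otimes k}$, then $P_k=\sum_iT_{\zeta_i}T_{\zeta_i}^*\in N$, so $\sigma(bP_kb)=\Ind_X^k\omega(b^2)$. We also have $T_\xi P_j=P_{j+k}T_\xi$ for $\xi\in X^{\otimes k}$ (see \cite[Lemma 2.5]{FR}).

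Set $y=bT_\xi T_\eta^*b$. Since $bT_\xi$ and $bT_\eta$ are square integrable, $\sigma(y)=\sigma(T_\eta^*b^2T_\xi)$. This proves \eqref{eqn:formula} when $k=l$. If $k\ne l$, then $(P_j-P_{j+1})y(P_j-P_{j+1})=0$ for every $j$, so
\[
|\sigma(y)|=|\sigma(P_nyP_n)|\le\|\xi\|\|\eta\|\,\sigma(bP_nb)\longrightarrow0\qquad(n\to\infty).
\]
Thus \eqref{eqn:formula} holds, and it determines the bounded functionals $z\mapsto\sigma(bzb)$. By lower semicontinuity, $\sigma(z)=\lim_b\sigma(z^{1/2}b^2z^{1/2})=\lim_b\sigma(bzb)$ for $z\ge0$.
\end{proof}

\subsection{Bernoulli shifts}

For a countable group $G$, let $\U=\js^{\otimes(G\times\nn)}\otimes\js\cong\js$. We let $G$ act by translating the $G$-coordinate, and trivially on the last tensor factor. The following is standard.

\begin{lemma} \label{lemma:bernoulli}
Let $G$ be a countable amenable group acting on a simple, separable $\cs$-algebra $A$. Then, the diagonal action on $A\otimes\U$ is outer, and $(A\otimes\U)\rtimes G$ is simple and $\js$-stable. If $A$ has an approximate unit of projections, then every densely defined trace on the crossed product is determined by its restriction to $A\otimes\U$.
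\end{lemma}

\begin{proof}
Fix $g\ne e$. Let $w_j\in\U$ be the copy at the site $(e,j)$ of a trace-zero unitary in $\js$. The elements $z_j=w_j(g\cdot w_j)^*$ have trace zero and are orthonormal in $L^2(\U,\tau)$.

The sequence $(w_j)$ asymptotically commutes with $A\otimes\U$. If $g$ acted by an inner automorphism, we would get $\|a\otimes(g\cdot w_j-w_j)\|\to0$ for $a\in A$. But $\|g\cdot w_j-w_j\|\ge\sqrt2$. So the action is outer, and the crossed product is simple by \cite[Theorem 3.1]{Kishimoto81}. The last tensor factor of $\U$ makes it $\js$-stable.

Let $\sigma$ be a densely defined trace and $p\in A$ a projection, so that $\sigma(p)<\infty$. Set $\varphi=\sigma(p\cdot p)$. Suppose that $a\in A\otimes\U$ only involves sites in $G\times\{1,\dots,m\}$, and let $u_g$ be the unitary implementing $g$. For $j>m$, we have $\varphi(au_g)=\varphi(w_jau_gw_j^*)=\varphi(z_jau_g)$. On $\U$, the functional $\varphi$ is tracial, so it equals $\sigma(p)\tau$. Averaging over $n$ values of $j$ and applying the Cauchy--Schwarz inequality gives
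\[
|\varphi(au_g)|\le\sigma(p)\|a\|n^{-1/2}.
\]
Hence $\varphi$ is determined by its restriction to $A\otimes\U$. Letting $p$ run through an approximate unit, we see that so is $\sigma$.
\end{proof}

\section{Stable algebras} \label{section:stable}

\subsection{A small correspondence over $\js$}

Fix an isomorphism $\psi\colon\js\otimes\js\to\js$ and a number $d\in(0,1)$. For $n\ge1$, set $d_n=2^{-n}d$ and choose a positive contraction $h_n\in\js$ with $d_\tau(h_n)=d_n$.

\begin{definition} \label{def:H}
Let $H_n$ be the closed right ideal of $\js$ generated by $k_n=\psi(1\otimes h_n)$. Since $k_n$ commutes with $\psi(\js\otimes1)$, the formula $a\cdot\xi=\psi(a\otimes1)\xi$ makes $H_n$ a correspondence over $\js$. We set $H=\bigoplus_{n\ge1}H_n$.
\end{definition}

Each $H_n$ is full, because $\js$ is simple. The elements $k_n^{1/2}$ and $(k_n^{1/(i+1)}-k_n^{1/i})^{1/2}$, $i\ge1$, form a frame for $H_n$, so $\Ind_{H_n}\tau(1)=d_\tau(k_n)=d_n$. By uniqueness of the trace,
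\begin{equation} \label{eqn:small}
\Ind_{H_n}\tau=d_n\tau\qquad\text{and}\qquad\Ind_H\tau=d\tau.
\end{equation}

\subsection{A Stone--von Neumann theorem} \label{subsection:svn}

Let $G$ be a second countable locally compact group. Choose a sequence $(s_n)_{n\ge1}$ in $G$ all of whose tails are dense. For a function $f$ on $G$ and $s\in G$, write $f^s(x)=f(sx)$.

\begin{definition} \label{def:SG}
Let $D=C_0(G,\js)$, and let $E_n=C_0(G,H_n)$ with its pointwise Hilbert $D$-module structure and the left action
\[
(f\cdot\xi)(x)=f(s_nx)\cdot\xi(x).
\]
Set $E=\bigoplus_{n\ge1}E_n$. The group acts compatibly on $D$ and $E$ by right translation, $(g\cdot f)(x)=f(xg)$. We define $\sS_G=\T_E\otimes\js$, with $G$ acting trivially on the second factor.
\end{definition}

We regard $C_0(G)$ as a subalgebra of $D$. The basic relation is
\begin{equation} \label{eqn:shift}
f\cdot\xi=\xi\cdot f^{s_n},\qquad f\in C_0(G),\ \xi\in E_n.
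\end{equation}

\begin{theorem} \label{thm:svn}~
\begin{enumerate}[(i)]
\item \label{it:svn1} For every closed subgroup $L$ of $G$, $\sS_G\rtimes L$ is classifiable and $KK$-equivalent to $C_0(G/L)$. In particular, $\sS_G$ is classifiable.
\item \label{it:svn2} There is a $G$-equivariant affine homeomorphism $T(\sS_G)\cong\prob(G)$. In particular, the action is outer.
\item \label{it:svn3} $\T_H\otimes\js\cong\js$.
\item \label{it:svn4} $\sS_G\rtimes G\cong\js\otimes\K(L^2(G))$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{it:svn1} By Theorem~\ref{thm:toeplitz}\eqref{it:cross}, $\T_E\rtimes L$ is the Toeplitz algebra of $\bigoplus_n(E_n\rtimes L)$ over $D\rtimes L=(C_0(G)\rtimes L)\otimes\js$. By Green's imprimitivity theorem \cite[Chapter 4]{Williams}, $C_0(G)\rtimes L$ is Morita equivalent to $C_0(G/L)$. The ideals of $D\rtimes L$ are accordingly the algebras $C_0(V,\js)\rtimes L$, where $V\subseteq G$ is open and $VL=V$. In view of Theorem~\ref{thm:toeplitz}\eqref{it:kk}, only simplicity remains to be proved.

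We apply Lemma~\ref{lemma:simple}. Let the ideals $I$ and $I_N$ correspond to $V\ne G$ and $V_N$, and pick $y\in G\setminus V$. Let $f\in C_0(V_N)$ and $n>N$. By \eqref{eqn:shift} and fullness of $E_n$, the inner products $\ip{E_n\rtimes L}{f\cdot(E_n\rtimes L)}$ have the same closed span as $(D\rtimes L)f^{s_n}(D\rtimes L)$. They lie in $I$, so $f(s_ny)=0$. Since $\{s_ny\mid n>N\}$ is dense, $f=0$. Thus $I_N=0$.

\eqref{it:svn2} We may replace $\sS_G$ by $\T_E$. Let $\nu=\sum_nd_n\delta_{s_n}$, a measure of mass $d<1$. The tracial states of $D$ are the functionals $\mu\otimes\tau$ with $\mu\in\prob(G)$, and \eqref{eqn:small} gives
\[
\Ind_E(\mu\otimes\tau)=(\nu*\mu)\otimes\tau.
\]
If $\sigma\in T(\T_E)$ restricts to $\mu\otimes\tau$, then $\nu*\mu\le\mu$ by Proposition~\ref{prop:traces}\eqref{it:tr1}. So $\mu_0=(1-d)^{-1}(\mu-\nu*\mu)$ is a probability measure, and
\begin{equation} \label{eqn:potential}
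\mu=(1-d)\sum_{k\ge0}\nu^{*k}*\mu_0.
\end{equation}
Since $\Ind_E^k(\mu\otimes\tau)$ has norm $d^k$, Proposition~\ref{prop:traces}\eqref{it:tr3} applies and yields
\begin{equation} \label{eqn:state}
\sigma(T_\xi T_\eta^*)=\delta_{k,l}(\mu\otimes\tau)(\ip{\eta}{\xi}),\qquad\xi\in E^{\otimes k},\ \eta\in E^{\otimes l}.
\end{equation}
Hence $\sigma\mapsto\mu_0$ is injective. It is surjective by Proposition~\ref{prop:traces}\eqref{it:tr2} and \eqref{eqn:potential}. Convolution by a finite measure is $w^*$-continuous, so these formulas show that the map and its inverse are continuous. The map is equivariant because left convolution commutes with right translation. Finally, every $g\ne e$ moves a tracial state, which an inner automorphism cannot do.

\eqref{it:svn3} For the trivial group, $E=H$. By the first two parts, $\T_H\otimes\js$ is classifiable and monotracial. It is unital, and the unital inclusion of $\js\otimes\js$ is a $KK$-equivalence. Theorem~\ref{thm:class}\eqref{it:class1} now applies.

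\eqref{it:svn4} By \eqref{it:svn3}, it suffices to show that $\T_E\rtimes G\cong\K(L^2(G))\otimes\T_H$.

First, we identify some multipliers of $\T_E$. The constant functions give a unital copy of $\js$ in $M(\T_E)$. Let $\xi\in H_n$ and let $(f_i)$ be an approximate unit for $C_0(G)$, hence for $\T_E$. By \eqref{eqn:shift}, the bounded net $(T_{f_i\otimes\xi})$ converges strictly to a multiplier $S_\xi$ with
\[
S_\xi f=T_{f\otimes\xi}\qquad\text{and}\qquad fS_\xi=S_\xi f^{s_n}\qquad(f\in C_0(G)).
\]
These multipliers satisfy the Toeplitz relations for $H$. They are fixed by $G$, as is $\js$.

Next, we untwist them in the crossed product. The classical Stone--von Neumann theorem \cite[Theorem 4.24]{Williams} identifies $C_0(G)\rtimes G$ with $\K(L^2(G))$, with $C_0(G)$ acting by multiplication and $G$ by the right regular representation. The nondegenerate homomorphism $C_0(G)\rtimes G\to\T_E\rtimes G$ therefore extends to a unital homomorphism
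\[
j\colon\mathcal B(L^2(G))\to M(\T_E\rtimes G).
\]
Write $K=j(\K(L^2(G)))\subseteq\T_E\rtimes G$. The copy of $\js$ commutes with $C_0(G)$ and with the canonical unitaries $u_g$, so it commutes with the range of $j$. Define
\[
R_\xi=S_\xi\,j(\lambda_{s_n})^*,\qquad\xi\in H_n.
\]
Since $f^s\lambda_s^*=\lambda_s^*f$, the element $R_\xi$ commutes with $C_0(G)$. It commutes with every $u_g$ because both of its factors do. So it commutes with $K$. For $\xi\in H_m$ and $\eta\in H_n$, we have
\[
R_\xi^*R_\eta=j(\lambda_{s_m})\ip{\xi}{\eta}j(\lambda_{s_n})^*=\ip{\xi}{\eta},
\]
both sides being zero if $m\ne n$. Also, $aR_\xi b=R_{a\xi b}$ for $a,b\in\js$. We obtain a unital homomorphism $\varphi\colon\T_H\to M(\T_E\rtimes G)$ whose range commutes with $K$, and hence a nonzero homomorphism
\[
\Phi\colon\K(L^2(G))\otimes\T_H\to\T_E\rtimes G.
\]
It is injective because $\T_H$ is simple. Its range contains $K$ and is invariant under left multiplication by the ranges of $j$ and $\varphi$. The algebra generated by these two ranges contains $C_0(G)$, $\js$ and every $S_\xi$, so it contains $\T_E$. Thus the range of $\Phi$ contains $\T_EK$, which densely spans $\T_E\rtimes G$.
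\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $A=B\otimes\sS_G$, with $G$ acting trivially on $B$. By Theorem~\ref{thm:svn}, $A\rtimes L=B\otimes(\sS_G\rtimes L)$ is classifiable for every closed subgroup $L$, and
\[
A\rtimes G\cong B\otimes\js\otimes\K(L^2(G))\cong B.
\]
The action is amenable by Theorem~\ref{thm:toeplitz}\eqref{it:cross}, since $A$ is a Toeplitz algebra over the proper $G$-algebra $C_0(G,B\otimes\js\otimes\js)$. If $B$ is stably finite, it has a nonzero densely defined trace. As $T(\sS_G)\ne\emptyset$, so does the simple algebra $A$, which is then stably finite.

Suppose that $g\in G$ acts as $\Ad w$ for a unitary $w\in M(A)$. Then, $w$ commutes with $B\otimes1$. Every slice $(\id\otimes\omega)(w)$, $\omega\in\sS_G^*$, is thus a central multiplier of $B$, hence a scalar. It follows that $w\in1\otimes M(\sS_G)$, and Theorem~\ref{thm:svn}\eqref{it:svn2} forces $g=e$.
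\end{proof}

\begin{remark}~
\begin{enumerate}[1.]
\item Theorem~\ref{thm:svn}\eqref{it:svn3} presents $\js$ as the Toeplitz algebra $\T_{H\otimes\js}$. One can think of this as a stably finite counterpart of the presentation $\mathcal O_\infty=\T_{\ell^2}$.
\item The isomorphism $(B\otimes\sS_G)\rtimes G\cong B$ holds for every stable, $\js$-stable $\cs$-algebra $B$. It does not require simplicity, nuclearity or the UCT.
\end{enumerate}
\end{remark}

\section{Nonunital algebras} \label{section:nonunital}

If $G$ is countably infinite, then $\sS_G$ has no invariant tracial state, so it cannot produce a crossed product with a bounded trace. We now build a model that does. Until Section~\ref{subsection:dichotomy}, $G$ is a countable amenable group.

\subsection{A correspondence with an infinite fibre}

Let $C$ be the minimal unitisation of $\W$ and $\chi\colon C\to\cc$ its character. We extend the tracial state of $\W$ to a tracial state $\tau$ on $C$, which is faithful and extremal. Its GNS representation $\pi_\tau$ acts on the infinite-dimensional Hilbert space $L^2(C)$.

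\begin{lemma} \label{lemma:dixmier}
There are a correspondence $X$ over $C$ and a unitary representation $v\colon G\to\mathcal L(X)$, commuting with the left action, such that:
\begin{enumerate}[(i)]
\item \label{it:dix1} $\Ind_X\tau=c\tau$ for some $c<\infty$;
\item \label{it:dix2} the fibre $X\otimes_\chi\cc$ is $\ell^2(G)\otimes L^2(C)$, with $G$ acting by $\lambda\otimes1$ and $C$ by $1\otimes\pi_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $F=\cs(G)\otimes C$ is nuclear, and it satisfies the UCT by \cite{Tu}. It has the faithful tracial state $\tau_G\otimes\tau$, where $\tau_G$ is the canonical trace. By \cite[Theorem A]{Schafhauser}, a separable, nuclear, UCT algebra with a faithful tracial state admits a trace-preserving embedding into a unital, simple, monotracial AF algebra. Let $\theta\colon F\to P$ be such an embedding; it is necessarily unital. By the Dixmier property \cite{HZ}, applied repeatedly along a dense sequence, there are unitaries $w_{k,i}\in P$, $1\le i\le n_k$, such that
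\[
\Phi_k(b):=\frac1{n_k}\sum_{i=1}^{n_k}w_{k,i}^*bw_{k,i}\longrightarrow\tau(b)1\qquad\text{in norm, for every }b\in P.
\]

Let $h\in\W$ be a strictly positive contraction. Its spectral measure $m$ with respect to $\tau$ is a probability measure on $(0,1]$. Choose $1>t_1>t_2>\cdots$ tending to zero with $m((0,t_{k-1}))\le2^{-k}/n_k$ for $k\ge2$. Take a partition of unity on $(0,1]$ subordinate to the intervals $(t_2,1]$ and $(t_{k+1},t_{k-1})$, $k\ge2$, and apply it to $h$. This gives $f_k\in\W_+$ with
\begin{equation} \label{eqn:summable}
\sum_kf_k=1\ \text{ strictly}\qquad\text{and}\qquad c_0:=\sum_kn_kd_\tau(f_k)<\infty.
\end{equation}

Let $C'=\cc1+\W\otimes P$. By \cite[Theorem 7.5]{EGLNW}, $\W\otimes P\cong\W$. So $C'\cong C$, by an isomorphism that respects $\tau$ and $\chi$, and it is enough to construct $X$ as a right Hilbert module over $C'$. Define a unital completely positive map $\Psi\colon F\to M(\W\otimes P)$ by
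\[
\Psi(a)=\sum_kf_k\otimes\Phi_k(\theta(a)).
\]
Finite sums satisfy $\|\sum_kf_k\otimes b_k\|\le\max_k\|b_k\|$. The series
\[
\Psi(a)-\tau(\theta(a))1=\sum_kf_k\otimes\big(\Phi_k(\theta(a))-\tau(\theta(a))1\big)
\]
therefore converges in norm. So $\Psi$ takes values in $C'$, and $\chi\circ\Psi=\tau_G\otimes\tau$.

Let $X$ be the separated completion of the algebraic tensor product $F\odot C'$ for the inner product $\ip{a\otimes b}{a'\otimes b'}=b^*\Psi(a^*a')b'$. Left multiplication by $F$ provides both $v$ and the left action of $C$. The fibre $X\otimes_\chi\cc$ is the GNS space of $\chi\circ\Psi$, which proves \eqref{it:dix2}.

For \eqref{it:dix1}, let $M=\pi_\tau(\W\otimes P)''$ and let $\Lambda$ be the set of pairs $(k,i)$ with $1\le i\le n_k$. We work in $\mathcal B(\ell^2(\Lambda))\mathbin{\overline\otimes}M$ with its trace $\Tr\otimes\tau$, and we let $\theta(a)$ act diagonally. Associate to $a\otimes b\in X$ the column
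\[
V(a\otimes b)=\Big(n_k^{-1/2}\big(f_k^{1/2}\otimes\theta(a)w_{k,i}\big)b\Big)_{(k,i)\in\Lambda}.
\]
Then, $V$ extends to $X$ and satisfies $V(\xi)^*V(\eta)=\ip{\xi}{\eta}$ and $V(a\xi)=\theta(a)V(\xi)$. Let $p$ be the diagonal projection whose entry at $(k,i)$ is the support of $f_k\otimes1$, so that $pV(\xi)=V(\xi)$. If $(\xi_l)$ is a frame for $X$, the finite sums $\sum_lV(\xi_l)V(\xi_l)^*$ are contractions, hence are dominated by $p$. For $a\in C_+$, it follows that
\[
\Ind_X\tau(a)=\sum_l\tau\big(V(\xi_l)^*\theta(a)V(\xi_l)\big)\le(\Tr\otimes\tau)\big(\theta(a)^{1/2}p\,\theta(a)^{1/2}\big)=c_0\tau(a).
\]
By \eqref{eqn:summable} and extremality of $\tau$, the trace $\Ind_X\tau$ is a finite multiple of $\tau$.
\end{proof}

\subsection{The bounded model}

\begin{theorem} \label{thm:bounded}
Every countable amenable group $G$ has an outer action on a classifiable $\cs$-algebra $A_G$ such that $A_G\rtimes G$ is nonunital and isomorphic to $\her(a)$ for some $a\in(\js\otimes\K)_+$ with $0<d_\tau(a)<\infty$.
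\end{theorem}

\begin{proof}
\emph{The correspondence.} Write $\K_G=\K(\ell^2(G))$, with matrix units $\varepsilon_{g,h}$ and diagonal subalgebra $c_0(G)$. Set
\[
D_0=\{a\in\K_G\otimes C\mid(\id\otimes\chi)(a)\in c_0(G)\}\qquad\text{and}\qquad J=\K_G\otimes\W.
\]
Then, $J$ is a simple, essential ideal of $D_0$ with quotient $c_0(G)$.

Take $X$, $v$ and $c$ from Lemma~\ref{lemma:dixmier}. Passing to the fibre at $\chi$ gives a surjection $\K_G\otimes X\to\K_G\otimes\ell^2(G)\otimes L^2(C)$. Let $E_0$ be the preimage of
\[
Y=\overline{\operatorname{span}}\{\varepsilon_{g,h}\otimes\delta_h\otimes\zeta\mid g,h\in G,\ \zeta\in L^2(C)\}.
\]
The space $Y$ is invariant under $\K_G\otimes C$ on the left and under $c_0(G)$ on the right, and its inner products lie in $c_0(G)$. So $E_0$ is a correspondence over $D_0$. The actions $\Ad\lambda\otimes\id$ on $\K_G\otimes C$ and $\Ad\lambda\otimes v$ on $\K_G\otimes X$ are compatible. They preserve $D_0$ and $E_0$, since $s\in G$ sends $\varepsilon_{g,h}\otimes\delta_h\otimes\zeta$ to $\varepsilon_{sg,sh}\otimes\delta_{sh}\otimes\zeta$.

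Choose the parameter $d$ of Definition~\ref{def:H} so that $cd<1$. Put
\[
D=D_0\otimes\js\qquad\text{and}\qquad E=E_0\otimes H=\bigoplus_nE_0\otimes H_n,
\]
with $G$ acting trivially on $\js$ and $H$. Finite sums of the projections $p_g=\varepsilon_{g,g}\otimes1\otimes1$ form an approximate unit for $D$ and for $\T_E$. By Theorem~\ref{thm:toeplitz}\eqref{it:kk}, $\T_E$ is nuclear and satisfies the UCT.

\emph{Simplicity.} Since $\pi_\tau(\W)\ne0$, the inner products $\ip{Y}{JY}$ densely span $c_0(G)$. The ideal of $D_0$ generated by $\ip{E_0}{JE_0}$ therefore maps onto $D_0/J$. Being nonzero, it also contains $J$, so it is all of $D_0$. In the notation of Lemma~\ref{lemma:simple}, this shows that $I_N$ cannot contain $J\otimes\js$. But every nonzero ideal of $D$ contains $J\otimes\js$. Hence $I_N=0$, and $\T_E$ is simple.

\emph{Traces.} Let $\omega$ be the restriction of $\Tr\otimes\tau\otimes\tau$ to $D$. We claim that
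\begin{equation} \label{eqn:eigen}
\Ind_E\omega=cd\,\omega.
\end{equation}
Choose $b_k\in J_+$ such that the partial sums of $\sum_kb_k^2$ form an approximate unit for $J$. These sums increase to $1$ in the GNS representation of $\Tr\otimes\tau$. So $(\Tr\otimes\tau)(a)=\sum_k(\Tr\otimes\tau)(b_kab_k)$ for every positive $a\in\K_G\otimes C$. If $(\xi_i)$ is a frame for either $E_0$ or $\K_G\otimes X$, then $(\xi_ib_k)_{i,k}$ is a frame for the Hilbert $J$-module $E_0J=(\K_G\otimes X)J$. Inducing $\Tr\otimes\tau$ through $E_0$ or through $\K_G\otimes X$ therefore gives the same trace on $D_0$. This trace is $\Tr\otimes\Ind_X\tau=c\Tr\otimes\tau$, and \eqref{eqn:eigen} follows from \eqref{eqn:small}.

By Proposition~\ref{prop:traces}, applied with $\omega_0=(1-cd)\omega$, the trace $\omega$ has exactly one extension to a trace $\sigma$ on $\T_E$. It is $G$-invariant because $\omega$ is.

Let $\sigma'$ be any densely defined trace on $\T_E$. It is finite on each projection $p_g$. Splitting its restriction to $D$ into a part carried by $J\otimes\js$ and a part factoring through the quotient, we get
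\[
\sigma'|_D=t\omega+\sum_{h\in G}t_h\,\chi_h\otimes\tau
\]
with $t,t_h\ge0$, where $\chi_h$ is the character of $D_0$ given by evaluation of $c_0(G)$ at $h$. The Hilbert space $E_0\otimes_{\chi_h}\cc$ is $\ell^2(G)\otimes L^2(C)$, on which $\varepsilon_{e,e}\otimes1$ has infinite rank. So $\Ind_E(\chi_h\otimes\tau)(p_e)=\infty$, and Proposition~\ref{prop:traces}\eqref{it:tr1} forces $t_h=0$ for every $h$. Thus $\sigma'=t\sigma$ by Proposition~\ref{prop:traces}\eqref{it:tr3}.

\emph{The crossed product.} Let $R=(\T_E\otimes\U)\rtimes G$. The invariant trace $\sigma\otimes\tau$ extends to $R$. By Lemma~\ref{lemma:bernoulli}, $R$ is simple and $\js$-stable and has no other densely defined trace up to scaling. By Theorem~\ref{thm:toeplitz}, $R$ is nuclear and the inclusion $(D\otimes\U)\rtimes G\subseteq R$ is a $KK$-equivalence. The ideal $(J\otimes\js\otimes\U)\rtimes G$ of $(D\otimes\U)\rtimes G$ has $\W$ as a tensor factor, so it is $KK$-contractible. The quotient map is semisplit by nuclearity, hence is a $KK$-equivalence. Its range is
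\[
(c_0(G)\otimes\js\otimes\U)\rtimes G\cong\K_G\otimes\js\otimes\U,
\]
and it sends $p_e$ to $\varepsilon_{e,e}\otimes1\otimes1$. So $R$ satisfies the UCT, $K_0(R)=\zz[p_e]$ and $K_1(R)=0$. We conclude that $p_eRp_e\cong\js$.

\emph{Cutting down.} Identify $J$ with $J\otimes1\subseteq D$, and let $A'=\overline{J\T_EJ}\otimes\U$. This is an invariant hereditary subalgebra of $\T_E\otimes\U$. It is classifiable, and the action $\gamma$ of $G$ on it is outer by Lemma~\ref{lemma:bernoulli}.

Since $J\subseteq A'$ is nondegenerate, we have a nondegenerate copy of $\K_G$ in $M(A')$. Therefore, $A'=\K_G\otimes A_G$, where $A_G=p_eA'p_e$. On this copy of $\K_G$, the action $\gamma$ is $\Ad\lambda$. The automorphisms $\Ad\lambda_g^*\circ\gamma_g$ thus form an action that fixes $\K_G$ pointwise. In other words, $\gamma=\Ad\lambda\otimes\beta$ for an action $\beta$ on $A_G$, which must be outer. Now
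\[
\K_G\otimes(A_G\rtimes_\beta G)\cong A'\rtimes_\gamma G
\]
is a nonzero hereditary subalgebra of $R$. By Brown's theorem \cite{Brown}, $A_G\rtimes_\beta G$ is stably isomorphic to $\js$. It is therefore isomorphic to $\her(a)$ for some nonzero $a\in(\js\otimes\K)_+$.

The trace $\sigma\otimes\tau$ is bounded on $A_G$, because $\sigma(p_e)=1$. After normalisation, it is the unique tracial state of $A_G$, so it is $\beta$-invariant and extends to a tracial state of the crossed product. Hence $d_\tau(a)<\infty$. Finally, the nonunital subalgebra $\varepsilon_{e,e}\otimes\W$ contains an approximate unit for $A_G\rtimes_\beta G$, so the latter is not unital.
\end{proof}

\subsection{The dichotomy} \label{subsection:dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm1}]
It is trivial that (i) implies (ii). If $B$ is stable, then all three statements hold, by Theorem~\ref{thm2}. So suppose that $B$ is not stable.

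A separable $\cs$-algebra with almost unperforated Cuntz semigroup is stable if it has no nonzero unital quotient and no nonzero bounded $2$-quasitrace \cite[Theorem 3.6]{HRW}. Almost unperforation follows from $\js$-stability \cite{RordamZ}, and quasitraces on exact algebras are traces \cite{Haagerup}. Hence $B$ has a tracial state, and in particular it is stably finite.

Suppose that (ii) holds. Since $B$ is simple, the crossed product is the reduced one. Restrict a tracial state of $B$ to $A$ and compose with the canonical conditional expectation. The result is a tracial state of $B$ whose GNS von Neumann algebra is finite and injective and contains the group von Neumann algebra of $G$. The latter is then injective too, so $G$ is amenable and (iii) holds.

Suppose that (iii) holds, so that $G$ is amenable. Take $A_G$ and $a$ from Theorem~\ref{thm:bounded}, and choose $b\in(\js\otimes\K)_+$ with $d_\tau(b)=d_\tau(a)^{-1}$. Let $G$ act on the classifiable algebra $A=B\otimes\her(b)\otimes A_G$ through the last factor. The action is outer by the slice map argument in the proof of Theorem~\ref{thm2}, and
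\[
A\rtimes G\cong B\otimes\her(b)\otimes\her(a).
\]
The algebra $\her(b)\otimes\her(a)$ is a hereditary subalgebra of $\js\otimes\K$ on which $\tau\otimes\Tr$ has norm one. Tensoring with it does not change $K$-theory, the cone of traces, the pairing or the norms of traces. Both $A\rtimes G$ and $B$ are nonunital, so they are isomorphic by Theorem~\ref{thm:class}\eqref{it:class3}. This proves (i).
\end{proof}

\section{Unital algebras} \label{section:unital}

For the integers, the remaining task is algebraic.

\begin{lemma} \label{lemma:module}
Let $\kappa\colon G_1\to G_0$ be a homomorphism of countable abelian groups. Then, there is a countable abelian group $M$ with an automorphism $t$ such that $\ker(1-t)\cong G_1$ and $\coker(1-t)\cong G_0$, and such that the natural map $\ker(1-t)\to\coker(1-t)$ corresponds to $\kappa$.
\end{lemma}

\begin{proof}
Let $M_0=\bigoplus_{n\le0}G_1\oplus\bigoplus_{n\ge1}G_0$, and write $x^{(n)}$ for an element $x$ placed in degree $n$. Define an endomorphism $s$ of $M_0$ by
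\[
s(x^{(0)})=0,\qquad s(x^{(-1)})=x^{(0)}-\kappa(x)^{(1)},\qquad s(x^{(n)})=x^{(n+1)}\quad(n\ne0,-1).
\]
The kernel of $s$ is the summand $G_1$ in degree zero. The range of $s$ is the kernel of the surjection
\[
M_0\to G_0,\qquad(x_n)_{n\in\zz}\mapsto\kappa(x_0)+x_1.
\]
So the endomorphism $t=1-s$ has all the required properties except invertibility. Let $M$ be the direct limit of $M_0\xrightarrow{t}M_0\xrightarrow{t}\cdots$, on which $t$ induces an automorphism. Direct limits are exact, and $t$ acts as the identity on $\ker s$ and $\coker s$. These two groups, and the map between them, are therefore unchanged in the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that $B=A\rtimes\zz$. Then, $A$ is unital. The boundary map $\partial\colon K_1(B)\to K_0(A)$ of the Pimsner--Voiculescu sequence \cite{PV} sends the class of the implementing unitary to $\pm[1_A]$. Composing $\partial$ with $K_0(A)\to K_0(B)$ gives a homomorphism whose range contains $[1_B]$.

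Conversely, let $\kappa\colon K_1(B)\to K_0(B)$ be a homomorphism with $[1_B]$ in its range. Take $(M,t)$ from Lemma~\ref{lemma:module}, and let $q\colon M\to K_0(B)$ be the quotient map onto $\coker(1-t)$. There is $m\in\ker(1-t)$ with $q(m)=[1_B]$. By Theorem~\ref{thm:class}\eqref{it:class2}, there is a unital classifiable $A_0$ with
\[
KT_u(A_0)\cong(M,m,0,T(B),\rho_B\circ q).
\]
Since $t(m)=m$ and $q\circ t=q$, Theorem~\ref{thm:class}\eqref{it:class1} provides an automorphism of $A_0$ that induces $t$ on $K_0$ and fixes every tracial state.

Let $A=A_0\otimes\U$ with the diagonal action of $\zz$. By Lemma~\ref{lemma:bernoulli}, the action is outer and $A\rtimes\zz$ is simple and $\js$-stable. The same lemma shows that restriction identifies $T(A\rtimes\zz)$ with $T(A_0)=T(B)$. The crossed product is also nuclear and satisfies the UCT. Since $K_1(A)=0$, the Pimsner--Voiculescu sequence gives
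\[
K_0(A\rtimes\zz)\cong\coker(1-t)\cong K_0(B),\qquad K_1(A\rtimes\zz)\cong\ker(1-t)\cong K_1(B).
\]
Under these identifications, the inclusion of $A_0$ induces the surjection $q$ on $K_0$. So the class of the unit is $q(m)=[1_B]$, and the pairing is $\rho_B$. By Theorem~\ref{thm:class}\eqref{it:class1}, $A\rtimes\zz\cong B$.
\end{proof}

\begin{example}
If $K_1(B)=0$, then the criterion holds only when $[1_B]=0$. This explains why stabilisation cannot be dropped from \cite[Question 4.4]{JacelonQMCS} for $\js$ or for unital AF algebras. A large $K_1$-group is not enough either: the criterion fails when $(K_0(B),[1_B],K_1(B))=(\zz,1,\mathbb Q)$.
\end{example}

Theorems~\ref{thm1} and~\ref{thm3} together decide which classifiable $\cs$-algebras are crossed products of classifiable $\cs$-algebras by $\zz$. For other groups, we leave the unital case open.

\begin{question}
Given a countable group $G$, which unital classifiable $\cs$-algebras are of the form $A\rtimes G$ with $A$ classifiable?
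\end{question}

\begin{thebibliography}{99}

\bibitem{BKQR}
E.~B\'edos, S.~Kaliszewski, J.~Quigg, and D.~Robertson.
A new look at crossed product correspondences and associated $\cs$-algebras.
{\em J. Math. Anal. Appl.}, 426:1080--1098, 2015.

\bibitem{Brown}
L.~G. Brown.
Stable isomorphism of hereditary subalgebras of $\cs$-algebras.
{\em Pacific J. Math.}, 71:335--348, 1977.

\bibitem{CGSTW}
J.~R. Carri\'on, J.~Gabe, C.~Schafhauser, A.~Tikuisis, and S.~White.
Classifying $^*$-homomorphisms I: Unital simple nuclear $\cs$-algebras.
arXiv:2307.06480, 2023.

\bibitem{CETWW}
J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White, and W.~Winter.
Nuclear dimension of simple $\cs$-algebras.
{\em Invent. Math.}, 224:245--290, 2021.

\bibitem{CHS}
J.~Curda, S.~Hua, and R.~Slutsky.
$\cs$-algebras constructed using acyclic groups.
arXiv:2611.21817, 2026.

\bibitem{EGLN}
G.~A. Elliott, G.~Gong, H.~Lin, and Z.~Niu.
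On the classification of simple amenable $\cs$-algebras with finite decomposition rank, II.
arXiv:1507.03437.

\bibitem{EGLNW}
G.~A. Elliott, G.~Gong, H.~Lin, and Z.~Niu.
The classification of simple separable KK-contractible $\cs$-algebras with finite nuclear dimension.
{\em J. Geom. Phys.}, 158:103861, 2020.

\bibitem{EST}
G.~A. Elliott, Y.~Sato, and K.~Thomsen.
On the bundle of KMS state spaces for flows on a $\js$-absorbing $\cs$-algebra.
{\em Comm. Math. Phys.}, 393:1105--1123, 2022.

\bibitem{FR}
N.~J. Fowler and I.~Raeburn.
The Toeplitz algebra of a Hilbert bimodule.
{\em Indiana Univ. Math. J.}, 48:155--181, 1999.

\bibitem{GL}
G.~Gong and H.~Lin.
On classification of non-unital amenable simple $\cs$-algebras, III, Stably projectionless $\cs$-algebras.
arXiv:2112.14003, 2021.

\bibitem{GLN}
G.~Gong, H.~Lin, and Z.~Niu.
A classification of finite simple amenable $\js$-stable $\cs$-algebras, I and II.
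{\em C. R. Math. Acad. Sci. Soc. R. Can.}, 42:63--450 and 451--539, 2020.

\bibitem{Haagerup}
U.~Haagerup.
Quasitraces on exact $\cs$-algebras are traces.
{\em C. R. Math. Acad. Sci. Soc. R. Can.}, 36:67--92, 2014.

\bibitem{HZ}
U.~Haagerup and L.~Zsid\'o.
Sur la propri\'et\'e de Dixmier pour les $\cs$-alg\`ebres.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 298:173--176, 1984.

\bibitem{HRW}
I.~Hirshberg, M.~R{\o}rdam, and W.~Winter.
$C_0(X)$-algebras, stability and strongly self-absorbing $\cs$-algebras.
{\em Math. Ann.}, 339:695--732, 2007.

\bibitem{JacelonW}
B.~Jacelon.
A simple, monotracial, stably projectionless $\cs$-algebra.
{\em J. Lond. Math. Soc. (2)}, 87:365--383, 2013.

\bibitem{JacelonChaos}
B.~Jacelon.
Chaotic tracial dynamics.
{\em Forum Math. Sigma}, 11:Paper No. e39, 2023.

\bibitem{JacelonQMCS}
B.~Jacelon.
Quantum metric Choquet simplices.
arXiv:2408.04368, 2024.

\bibitem{JS}
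X.~Jiang and H.~Su.
On a simple unital projectionless $\cs$-algebra.
{\em Amer. J. Math.}, 121:359--413, 1999.

\bibitem{Katsura}
T.~Katsura.
On $\cs$-algebras associated with $\cs$-correspondences.
{\em J. Funct. Anal.}, 217:366--401, 2004.

\bibitem{Kishimoto80}
A.~Kishimoto.
Simple crossed products of $\cs$-algebras by locally compact abelian groups.
{\em Yokohama Math. J.}, 28:69--85, 1980.

\bibitem{Kishimoto81}
A.~Kishimoto.
Outer automorphisms and reduced crossed products of simple $\cs$-algebras.
{\em Comm. Math. Phys.}, 81:429--435, 1981.

\bibitem{Kumjian}
A.~Kumjian.
On certain Cuntz--Pimsner algebras.
{\em Pacific J. Math.}, 217:275--289, 2004.

\bibitem{LN}
M.~Laca and S.~Neshveyev.
KMS states of quasi-free dynamics on Pimsner algebras.
{\em J. Funct. Anal.}, 211:457--482, 2004.

\bibitem{Meyer}
R.~Meyer.
On the classification of group actions on $\cs$-algebras up to equivariant KK-equivalence.
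{\em Ann. K-Theory}, 6:157--238, 2021.

\bibitem{OS}
N.~Ozawa and Y.~Suzuki.
On characterizations of amenable $\cs$-dynamical systems and new examples.
{\em Selecta Math. (N.S.)}, 27:Paper No. 92, 2021.

\bibitem{Phillips}
N.~C. Phillips.
A classification theorem for nuclear purely infinite simple $\cs$-algebras.
{\em Doc. Math.}, 5:49--114, 2000.

\bibitem{Pimsner}
M.~V. Pimsner.
A class of $\cs$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\zz$.
In {\em Free probability theory}, volume 12 of {\em Fields Inst. Commun.}, pages 189--212. Amer. Math. Soc., 1997.

\bibitem{PV}
M.~Pimsner and D.~Voiculescu.
Exact sequences for $K$-groups and Ext-groups of certain cross-product $\cs$-algebras.
{\em J. Operator Theory}, 4:93--118, 1980.

\bibitem{RordamBook}
M.~R{\o}rdam.
Classification of nuclear, simple $\cs$-algebras.
In volume 126 of {\em Encyclopaedia Math. Sci.}, pages 1--145. Springer, 2002.

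\bibitem{RordamZ}
M.~R{\o}rdam.
The stable and the real rank of $\js$-absorbing $\cs$-algebras.
{\em Internat. J. Math.}, 15:1065--1084, 2004.

\bibitem{Schafhauser}
C.~Schafhauser.
Subalgebras of simple AF-algebras.
{\em Ann. of Math. (2)}, 192:309--352, 2020.

\bibitem{STW}
C.~Schafhauser, A.~Tikuisis, and S.~White.
Nuclear $\cs$-algebras: 99 problems.
arXiv:2506.10902, 2025.

\bibitem{Suzuki}
Y.~Suzuki.
Amenable actions on finite simple $\cs$-algebras arising from flows on Pimsner algebras.
arXiv:2305.13056, 2023.

\bibitem{TWW}
A.~Tikuisis, S.~White, and W.~Winter.
Quasidiagonality of nuclear $\cs$-algebras.
{\em Ann. of Math. (2)}, 185:229--284, 2017.

\bibitem{Tu}
J.-L. Tu.
La conjecture de Baum--Connes pour les feuilletages moyennables.
{\em $K$-Theory}, 17:215--264, 1999.

\bibitem{Williams}
D.~P. Williams.
{\em Crossed products of $\cs$-algebras}, volume 134 of {\em Math. Surveys Monogr.}
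Amer. Math. Soc., 2007.

\end{thebibliography}
\end{document}
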